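\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb}
\newcommand{\de}{\partial}
\newcommand{\ti}[1]{\tilde{#1}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\begin{document}

\title[$C^{1,1}$ geodesics in the space of volume forms]{A short proof of the $C^{1,1}$ regularity of geodesics in the space of volume forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 58E10; Secondary: 58D17, 35J60, 35J70}

\begin{abstract}
We derive Chu's $C^{1,1}$ estimate for the Chen-He equation by completing a square. The argument is one page long and needs fewer a priori bounds than the original. It yields the $C^{1,1}$ regularity of geodesics in the space of volume forms.
\end{abstract}

\maketitle

\section{Introduction}
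Throughout, $(M,g)$ is a compact $n$-dimensional Riemannian manifold without boundary, and $\nabla$ and $\Delta$ act in the directions of $M$. Fix a constant $b\geq0$ and a smooth function $a>0$ on $M$, and put
\begin{equation*}
\ti{\mathcal{H}} = \{\vp\in C^{\infty}(M)~|~\Delta\vp-b|\nabla\vp|^{2}+a>0\}.
\end{equation*}
Given $\vp_{0},\vp_{1}\in\ti{\mathcal{H}}$ and $f\geq0$, Chen-He \cite{CH18} studied the following Dirichlet problem on $M\times[0,1]$:
\begin{equation}\label{CH}
\begin{gathered}
u_{tt}(\Delta u-b|\nabla u|^{2}+a)-|\nabla u_{t}|^{2} = f,\\
u(\cdot,0)=\vp_{0},\qquad u(\cdot,1)=\vp_{1}.
\end{gathered}
\end{equation}

The model case is $a=1$, $b=0$, where we write $\mathcal{H}$ for $\ti{\mathcal{H}}$. A function $\vp\in\mathcal{H}$ determines the volume form $(1+\Delta\vp)dV_{g}$, and Donaldson \cite{Donaldson10} gave $\mathcal{H}$ the metric $\|\psi\|_{\vp}^{2}=\int_{M}\psi^{2}(1+\Delta\vp)dV_{g}$. Its geodesics are the solutions of (\ref{CH}) with $f=0$. He proposed to approximate them by solutions of
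\begin{equation}\label{Perturbed}
(\Phi_{\ve})_{tt}(1+\Delta\Phi_{\ve})-|\nabla(\Phi_{\ve})_{t}|^{2} = \ve
\end{equation}
with the same endpoints. Chen-He \cite[Theorems 1.1, 1.2 and 1.4]{CH11} showed that for $0<\ve\leq1$ there is a smooth solution with $\Phi_{\ve}(\cdot,t)\in\mathcal{H}$ for all $t$, and that
\begin{equation}\label{Weak}
\|\Phi_{\ve}\|_{C^{1}(M\times[0,1])}+\sup_{M\times[0,1]}\big(|\Delta\Phi_{\ve}|+|(\Phi_{\ve})_{tt}|+|\nabla(\Phi_{\ve})_{t}|\big)\leq C
\end{equation}
with $C$ independent of $\ve$. The weak geodesic $\Phi$ from $\vp_{0}$ to $\vp_{1}$ is the limit of $\Phi_{\ve}$ as $\ve\to0$.

The bound (\ref{Weak}) does not control $\nabla^{2}\Phi_{\ve}$. This gap was closed by Chu \cite{Chu18}, after Chu-Tosatti-Weinkove \cite{CTW17} had settled the analogous question for K\"{a}hler metrics. Our purpose is to give a simpler proof of his result.

\begin{theorem}[Chu]\label{Geodesics}
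For all $\vp_{0},\vp_{1}\in\mathcal{H}$, the weak geodesic from $\vp_{0}$ to $\vp_{1}$ belongs to $C^{1,1}(M\times[0,1])$.
\end{theorem}

As in \cite{Chu18}, this comes from an a priori estimate for the general equation.

\begin{theorem}\label{Main}
Let $f>0$ be smooth on $M\times[0,1]$, and let $u$ be a smooth solution of (\ref{CH}) with $u(\cdot,t)\in\ti{\mathcal{H}}$ for all $t$. Suppose that
\begin{equation*}
|\nabla u|\leq K,\qquad \Delta u\leq K,\qquad |\nabla(f^{\frac{1}{2}})|\leq K,\qquad \nabla^{2}(f^{\frac{1}{2}})\geq-Kg
\end{equation*}
on $M\times[0,1]$. Then
\begin{equation*}
\sup_{M\times[0,1]}|\nabla^{2}u|\leq C,
\end{equation*}
where $C$ depends only on $K$, $\vp_{0}$, $\vp_{1}$, $a$, $b$ and $(M,g)$.
\end{theorem}

This contains \cite[Theorem 1.2]{Chu18}, where the constant may also depend on $\sup|u_{tt}|$, on $\sup f$ and on an upper bound for $\nabla^{2}(f^{\frac{1}{2}})$. To deduce Theorem \ref{Geodesics}, apply Theorem \ref{Main} to (\ref{Perturbed}); by (\ref{Weak}), $K$ can be chosen independent of $\ve$. Together with (\ref{Weak}), this bounds $\Phi_{\ve}$ uniformly in $C^{2}(M\times[0,1])$. By the Arzel\`{a}-Ascoli theorem, the limit $\Phi$ has Lipschitz first derivatives.

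Chu applies the maximum principle to $u_{\xi\xi}+|\nabla u|^{2}+At^{2}$. His proof uses the concavity of $\log(xy-|z|^{2})$, a lemma of B\l ocki \cite{Blocki03} to obtain $|\nabla f|^{2}\leq Cf^{\frac{3}{2}}$, and a Bochner formula for $|\nabla u|^{2}$ whose indefinite cubic term has to be absorbed. The errors are then balanced by means of the bound on $u_{tt}$ and a large choice of $A$.

We keep the maximum principle and dispense with all of these steps. Completing a square in (\ref{CH}) produces an expression $E\geq0$ that is \emph{linear} in the second derivatives of $u$ and in $f^{\frac{1}{2}}$, and that vanishes at the point under consideration. All we need from the equation is then the first and second derivative test for $E$ along one geodesic. We also replace $|\nabla u|^{2}$ by $u_{\xi}^{2}$, so that the good term comes from the product rule.

These devices have precedents. Treating a Monge-Amp\`{e}re type equation as an envelope of linear ones is the Bellman point of view of Gaveau \cite{Gaveau77} and Krylov \cite{Krylov89}. The quantity $u_{\xi\xi}+u_{\xi}^{2}$ was used by Viaclovsky \cite[Section 5]{Viaclovsky02} for equations from conformal geometry, and the barrier $t^{2}$ is taken from \cite{CH11,Chu18}. The quotient form (\ref{Quotient}) below is the one that underlies the partial Legendre transform in $t$ (see \cite{GP10}). Jin \cite{Jin26} and Ghosh-Jin-Wang-Xu \cite{GJWX26} recently used that transform to prove $C^{1,1}$ regularity for geodesics associated with complex Hessian equations, which includes Theorem \ref{Geodesics} when $M$ is K\"{a}hler. No change of variables is needed here.

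\section{Proof of Theorem \ref{Main}}
We write $C$ for constants with the dependence stated in the theorem, and $O(X)$ for quantities bounded in absolute value by $CX$. Set
\begin{equation*}
h=f^{\frac{1}{2}},\qquad B=\Delta u-b|\nabla u|^{2}+a,
\end{equation*}
so that $0<B\leq C$. Since $f>0$, the equation forces $u_{tt}>0$, and it can be written as
\begin{equation}\label{Quotient}
B=\frac{|\nabla u_{t}|^{2}+h^{2}}{u_{tt}}.
\end{equation}
Subscripts denote covariant derivatives, and these commute with $\de_{t}$. The only outside fact we use is the Ricci identity: permuting the indices of a third covariant derivative of a function $\psi$ on $M$ changes it by $O(|\nabla\psi|)$, and permuting those of a fourth changes it by $O(|\nabla\psi|+|\nabla^{2}\psi|)$.

\begin{proof}[Proof of Theorem \ref{Main}]
Let $m$ be the maximum of
\begin{equation*}
u_{\xi\xi}+u_{\xi}^{2}+t^{2}
\end{equation*}
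over all $(x,t)\in M\times[0,1]$ and all unit vectors $\xi\in T_{x}M$. Testing at a minimum point of $\vp_{0}$ shows that $m\geq0$. The eigenvalues of $\nabla^{2}u$ are at most $m$ and their sum exceeds $-a$, so
\begin{equation}\label{Reduction}
|\nabla^{2}u|\leq C(1+m)\quad\text{on }M\times[0,1].
\end{equation}
It remains to bound $m$. If it is attained at $t=0$ or $t=1$, the boundary data do this. Assume therefore that it is attained at $P=(x_{0},t_{0})$ with $0<t_{0}<1$, in the direction $e_{1}$.

Complete $e_{1}$ to an orthonormal basis $e_{1},\dots,e_{n}$, and extend this basis by parallel transport along the geodesics issuing from $x_{0}$. Then, at $x_{0}$, differentiating a component of a tensor once or twice along the geodesic in the direction $e_{i}$ just appends the index $i$ or $ii$. The function $u_{11}+u_{1}^{2}+t^{2}$ has a local maximum $m$ at $P$.

Define the \emph{constants}
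\begin{equation*}
p_{i}=\frac{u_{ti}}{u_{tt}}(P),\qquad q=\frac{h}{u_{tt}}(P)>0,\qquad s=|p|^{2}+q^{2}.
\end{equation*}
By (\ref{Quotient}),
\begin{equation}\label{Mixed}
|p||\nabla u_{t}|=\frac{|\nabla u_{t}|^{2}}{u_{tt}}\leq B\leq C\quad\text{at }P.
\end{equation}
Near $P$, (\ref{Quotient}) also gives the key identity
\begin{equation}\label{Square}
E:=B-2\sum_{i}p_{i}u_{ti}-2qh+su_{tt}
=\frac{\sum_{i}(u_{ti}-p_{i}u_{tt})^{2}+(h-qu_{tt})^{2}}{u_{tt}}.
\end{equation}
Thus $E\geq0$ and $E(P)=0$. Hence $E_{1}=0$ and $E_{11}\geq0$ at $P$.

Everything below is evaluated at $P$. Let
\begin{equation*}
L\psi=\sum_{i}\big(\psi_{ii}-2bu_{i}\psi_{i}-2p_{i}\psi_{ti}\big)+s\psi_{tt}.
\end{equation*}
The second order part of $L$ is the sum of the second derivatives in the directions $e_{i}-p_{i}\de_{t}$ and $q\de_{t}$. So $L\psi\leq0$ if $\psi$ has a local maximum at $P$, and for every $\psi$ the product rule gives
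\begin{equation}\label{Product}
L(\psi^{2})=2\psi L\psi+2\sum_{i}(\psi_{i}-p_{i}\psi_{t})^{2}+2q^{2}\psi_{t}^{2}.
\end{equation}

Differentiating the definition of $E$ and commuting derivatives, we find
\begin{equation}\label{First}
\begin{split}
0=E_{1}&=\sum_{i}\big(u_{ii1}-2bu_{i}u_{i1}-2p_{i}u_{ti1}\big)+su_{tt1}+a_{1}-2qh_{1}\\
&=L(u_{1})+O(1+q)
\end{split}
\end{equation}
and
\begin{equation}\label{Second}
\begin{split}
0\leq E_{11}&=\sum_{i}\big(u_{ii11}-2bu_{i}u_{i11}-2bu_{i1}^{2}-2p_{i}u_{ti11}\big)+su_{tt11}+a_{11}-2qh_{11}\\
&\leq L(u_{11})+C(1+m+q).
\end{split}
\end{equation}
In (\ref{Second}) we used $b\geq0$ and $h_{11}\geq-K$. The commutators there are $O(1+|\nabla^{2}u|+|p||\nabla u_{t}|)$, which is $O(1+m)$ by (\ref{Reduction}) and (\ref{Mixed}).

Now combine (\ref{Second}) with (\ref{First}) and with (\ref{Product}) for $\psi=u_{1}$ and $\psi=t$:
\begin{equation*}
0\geq L(u_{11}+u_{1}^{2}+t^{2})\geq2(u_{11}-p_{1}u_{t1})^{2}+2q^{2}-C(1+m+q).
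\end{equation*}
Here $2q^{2}-Cq$ is bounded below, and $u_{11}-p_{1}u_{t1}=m+O(1)$ by the choice of $P$ and (\ref{Mixed}). Therefore $m^{2}\leq C(1+m)$, so $m\leq C$, and (\ref{Reduction}) completes the proof.
\end{proof}

\end{document}
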